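\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title{A short existence proof for minimal Lagrangian graphs between convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $\mathbb{R}^n \times \mathbb{R}^n$ carry its Euclidean metric and the symplectic form $\omega = \sum_k dx_k \wedge dy_k$. An $n$-dimensional submanifold on which $\omega$ vanishes is Lagrangian, and it is minimal Lagrangian if its mean curvature vanishes as well. We call a bounded domain in $\mathbb{R}^n$ uniformly convex if it is convex and its boundary is smooth with positive definite second fundamental form. The purpose of this note is to give a short proof of the following theorem.

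\begin{theorem}[Brendle and Warren \cite{BW}]
\label{main}
For any two uniformly convex domains $\Omega,\tilde{\Omega} \subset \mathbb{R}^n$, there is a diffeomorphism $f: \Omega \to \tilde{\Omega}$ whose graph is minimal Lagrangian. It extends to a smooth diffeomorphism of the closures, and it is the gradient of a function with positive definite Hessian.
\end{theorem}

The study of minimal Lagrangian submanifolds goes back to Harvey and Lawson \cite{HL}. Huang \cite{Huang} gave a parabolic proof of Theorem \ref{main}, and extensions to other equations appear in \cite{HY} and \cite{WHB}. The corresponding problem for the Monge-Amp\`ere equation had been solved by Delano\"e \cite{Delanoe}, Caffarelli \cite{Caffarelli}, and Urbas \cite{Urbas1}; see \cite{Urbas2} for Hessian equations.

As in \cite{BW}, we work with a scalar equation. For a symmetric matrix $S$, put $F(S) = \tr \arctan S$. Then $F$ is smooth and $DF(S) = (I+S^2)^{-1}$. Choose smooth functions $h,\tilde{h}$ on $\mathbb{R}^n$ with
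\begin{equation}
\label{defining}
\Omega = \{h<0\}, \qquad \tilde{\Omega} = \{\tilde{h}<0\}, \qquad D^2 h \geq I, \qquad D^2 \tilde{h} \geq I
\end{equation}
(see the appendix). Theorem \ref{main} will follow from the solvability of this problem: \\

$(\star)$ \textit{Find a constant $c$ and a function $u$, of class $C^{2,\gamma}(\overline{\Omega})$ for some $\gamma \in (0,1)$, with $D^2 u > 0$ on $\overline{\Omega}$, $F(D^2 u) = c$ in $\Omega$, and $\tilde{h}(\nabla u) = 0$ on $\partial \Omega$.} \\

The main difficulty is to bound $D^2 u$. To our knowledge, the existing proofs all do this in stages, following Urbas. In \cite{BW} (see also the outline in \cite{Brendle}), two preliminary boundary estimates come first. One then maximizes the tangential second derivatives over $\partial \Omega$, and bounds the maximum by means of an oblique decomposition of the Hessian and a barrier built from a truncated oblique projection. The remaining directions and the interior points are treated afterwards.

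We replace everything after the two preliminary estimates by a single application of the maximum principle. Let $\alpha = \nabla h$ and $\beta = (\nabla \tilde{h})(\nabla u)$. Instead of comparing $D^2 u$ with the identity, we compare it with
\begin{equation}
\label{G}
G = |\beta|^2 \, I - \beta \otimes \beta + \alpha \otimes \alpha.
\end{equation}
Along $\partial \Omega$, both $D^2 u$ and $G$ send $\beta$ to a multiple of the normal $\alpha$. So if $D^2 u$ touches $MG$ from below at a boundary point, then either $M$ is the ratio of these two multiples, which is already controlled, or the direction of contact is tangent to $\partial \Omega$. In the second case, the uniform convexity of $\tilde{\Omega}$ bounds $M$. This treats all points and all directions at once (Proposition \ref{hessian}). We also shorten the continuity method: $\Omega$ stays fixed, and we start from the identity map, so no deformation to balls is needed.

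The other ingredients are not new. The preliminary lemmas, the twice differentiated boundary condition, the use of the Legendre transform, the truncations in Proposition \ref{holder}, and the linear theory are adapted from \cite{BW}, which in turn builds on \cite{Urbas1} and \cite{Urbas2}. We prove all of them here, quoting only general results on uniformly elliptic equations. The choice of $G$ is related in spirit to the corrected test function of Lions, Trudinger, and Urbas \cite{LTU} for the Neumann problem. It is also related to the device, used by Edelen \cite{Edelen} and by Hirsch and Li \cite{HirschLi} for free boundary mean curvature flow, of perturbing a tensor so that the conormal becomes an eigenvector.

Section 2 contains the a priori estimates and Section 3 the linear theory. The proof of Theorem \ref{main} is completed in Section 4.

\section{A priori estimates}

After translating each domain, we can fix $R>1$ such that $\Omega$ and $\tilde{\Omega}$ contain $B_{1/R}(0)$ and are contained in $B_R(0)$, and such that $h$ and $\tilde{h}$ have $C^3$ norm at most $R$ on $B_R(0)$. The letter $C$ stands for positive constants that depend only on $n$ and $R$. By (\ref{defining}), we have $\langle \nabla h(x),x \rangle \geq \frac{1}{2} |x|^2$ on $\partial \Omega$. Hence $|\nabla h| \geq 1/C$ on $\partial \Omega$, and likewise $|\nabla \tilde{h}| \geq 1/C$ on $\partial \tilde{\Omega}$.

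Let $u$ be a solution of $(\star)$. With $\alpha$, $\beta$, and $G$ as in the introduction, we write
\[W = D^2 u, \qquad H = \tilde{h}(\nabla u), \qquad \chi = \langle \alpha,\beta \rangle, \qquad X(x) = (x,\nabla u(x)).\]
We also put $\partial_\beta \varphi = \langle \beta,\nabla \varphi \rangle$ and $L\varphi = \tr [(I+W^2)^{-1} D^2 \varphi]$. For a constant vector $\xi$, a subscript $\xi$ denotes the derivative in that direction.

\begin{lemma}
\label{basic}
The function $u$ is smooth on $\overline{\Omega}$, and $\nabla u$ is a diffeomorphism from the closure of $\Omega$ to the closure of $\tilde{\Omega}$. On $\partial \Omega$, we have $\chi > 0$ and
\begin{equation}
\label{kappa}
\nabla H = W\beta = \kappa \, \alpha
\end{equation}
for a positive function $\kappa$.
\end{lemma}

\textbf{Proof.}
Since $W>0$, the map $\nabla u$ is injective and has invertible differential. At a critical point of $H$ we have $W\beta = 0$, hence $\beta = 0$, hence $H = \min \tilde{h} < 0$. As $H=0$ on $\partial \Omega$, it follows that $H<0$ in $\Omega$. Thus $\nabla u(\Omega) = \nabla u(\overline{\Omega}) \cap \tilde{\Omega}$ is open and closed in $\tilde{\Omega}$, so it equals $\tilde{\Omega}$. By compactness, $\nabla u$ maps closure onto closure.

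On $\partial \Omega$, the vector $\nabla H = W\beta$ is nonzero, normal, and outward pointing. This gives (\ref{kappa}), and then $\kappa \chi = \langle W\beta,\beta \rangle > 0$. So $u$ is a $C^{2,\gamma}$ solution of a smooth elliptic equation with a smooth oblique boundary condition. Such solutions are smooth up to the boundary, by Schauder estimates for difference quotients (see \cite{ADN}, Section 11). \qed \\

\begin{lemma}
\label{interior}
The graph of $\nabla u$ is minimal Lagrangian. Moreover:
\begin{itemize}
\item[(i)] $L u_{\xi\xi} \geq 0$ for each $\xi \in \mathbb{R}^n$.
\item[(ii)] $|L(\Phi \circ X)| \leq n \sup |D^2 \Phi|$ for each smooth $\Phi$ on $B_R(0) \times B_R(0)$.
\item[(iii)] $Lh \geq 1/C$.
\end{itemize}
\end{lemma}

\textbf{Proof.}
The graph is Lagrangian because $W$ is symmetric. Differentiating the equation gives $Lu_\xi = 0$, so $LX = 0$. The metric induced by $X$ is $I+W^2$. Hence the mean curvature vector is the normal part of $LX$, and it vanishes. For the same reason, $L(\Phi \circ X)$ is the trace of $D^2 \Phi$ over the tangent space of the graph, which proves (ii).

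Let $0 < \lambda_1 \leq \hdots \leq \lambda_n$ be the eigenvalues of $W$. Differentiating $Lu_\xi = 0$ and evaluating in an eigenbasis, we obtain (i):
\[Lu_{\xi\xi} = \sum_{i,j=1}^n \frac{\lambda_i+\lambda_j}{(1+\lambda_i^2)(1+\lambda_j^2)} \, (\partial_i \partial_j u_\xi)^2 \geq 0.\]

Finally, $\int_\Omega \det W = \text{\rm vol}(\tilde{\Omega})$, so $\lambda_1 \leq R^2$ at some point. The sum $\sum_i \arccot \lambda_i = \frac{n\pi}{2} - c$ is constant, so $n \arccot \lambda_1 \geq \arccot R^2$ at every point. Therefore $\lambda_1 \leq C$, and $Lh \geq (1+\lambda_1^2)^{-1} \geq 1/C$. \qed \\

The functions $H$, $\chi$, and $\langle G\xi,\xi \rangle$, for $|\xi|=1$, are of the form $\Phi \circ X$ with $\|\Phi\|_{C^2} \leq C$. By (ii) and (iii), there is a constant $N>0$, depending only on $n$ and $R$, such that
\begin{equation}
\label{N}
N \, Lh > \max \big\{ LH, \; L\chi, \; L\langle G\xi,\xi \rangle \big\} \qquad \text{for all unit vectors $\xi$.}
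\end{equation}
We use the maximum principle in the following form. If $L\varphi > 0$ in $\Omega$, then every maximum point of $\varphi$ on $\overline{\Omega}$ lies on $\partial \Omega$, and $\partial_\beta \varphi \geq 0$ there, because $\beta$ points outward.

\begin{lemma}
\label{boundary}
On $\partial \Omega$, we have $\kappa \leq C$ and $\chi \geq 1/C$.
\end{lemma}

\textbf{Proof.}
The function $Nh-H$ vanishes on $\partial \Omega$, so by (\ref{N}) it is maximal at each boundary point. Hence $0 \leq \partial_\beta (Nh-H) = (N-\kappa) \, \chi$, and $\kappa \leq N$.

By (\ref{N}), a maximum point of $Nh-\chi$ lies on $\partial \Omega$, and so it minimizes $\chi|_{\partial \Omega}$. At this point, (\ref{kappa}) gives
\[N\chi \geq \partial_\beta \chi = D^2 h(\beta,\beta) + \kappa \, D^2 \tilde{h}(\alpha,\alpha) \geq |\beta|^2 \geq 1/C. \qed\]

We come to the main estimate.

\begin{proposition}
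\label{hessian}
We have $W \leq C \, I$ on $\overline{\Omega}$.
\end{proposition}

\textbf{Proof.}
The matrix $G$ in (\ref{G}) satisfies $G \geq 0$ and $G\beta = \chi \, \alpha$. If $\chi \neq 0$, then $G>0$, since a null vector would be parallel to $\beta$ and orthogonal to $\alpha$. By Lemma \ref{boundary}, the boundary values of $(\alpha,\beta)$ lie in a fixed compact set on which $\chi > 0$. Therefore $G \geq I/C$ on $\partial \Omega$.

It follows that $Q = G - Nh \, I$ is positive definite on $\overline{\Omega}$. Let $M>0$ be the least number such that $W \leq MQ$ on $\overline{\Omega}$. Since $Q \leq C \, I$, it suffices to bound $M$.

Choose a point $x_0$ and a unit vector $\xi$ with $W\xi = MQ\xi$ at $x_0$. The function
\[\varphi = u_{\xi\xi} - M \, \langle Q\xi,\xi \rangle\]
attains its maximum value $0$ at $x_0$, and $L\varphi > 0$ by Lemma \ref{interior}(i) and (\ref{N}). Thus $x_0 \in \partial \Omega$ and $\partial_\beta \varphi(x_0) \geq 0$. From now on we work at $x_0$, where $Q=G$. Taking the inner product of $W\xi = MG\xi$ with $\beta$ gives
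\[(\kappa - M\chi) \, \langle \alpha,\xi \rangle = 0.\]
If the first factor vanishes, then $M = \kappa/\chi \leq C$ by Lemma \ref{boundary}.

Otherwise, $\xi$ is tangent to $\partial \Omega$. The function $H - \kappa(x_0) \, h$ vanishes on $\partial \Omega$ and has a critical point at $x_0$, so its Hessian at $x_0$ vanishes in tangential directions. Consequently,
\[\kappa \, h_{\xi\xi} = H_{\xi\xi} = \partial_\beta u_{\xi\xi} + D^2 \tilde{h}(W\xi,W\xi) \geq \partial_\beta u_{\xi\xi} + M^2 \, |G\xi|^2.\]
Moreover, $|\partial_\beta \langle Q\xi,\xi \rangle| \leq C$, because $Q$ is a function of $X$ with bounded derivative and $\partial_\beta X = (\beta,\kappa\alpha)$ is bounded. Hence
\[0 \leq \partial_\beta \varphi \leq C - M^2/C + CM,\]
and again $M \leq C$. \qed \\

\begin{corollary}
\label{lower}
We have $W \geq I/C$ on $\overline{\Omega}$.
\end{corollary}

\textbf{Proof.}
The Legendre transform of $u$ has gradient $(\nabla u)^{-1}$ and Hessian $W^{-1}$, and $F(W^{-1}) = \frac{n\pi}{2} - c$. So it solves $(\star)$ with the two domains interchanged, and Proposition \ref{hessian} applies to it. \qed \\

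The problem is now uniformly elliptic and uniformly oblique. To pass from $C^2$ to $C^{2,\gamma}$, we use the following special case of the general estimate of Lieberman and Trudinger, as is done in \cite{BW}. We denote by $\nu$ the outward unit normal and by $\nabla^T$ the tangential gradient on $\partial \Omega$.

\begin{theorem}[\cite{LT}, Theorem 1.1]
\label{LT}
Let $\Omega$ be a smooth bounded domain. Let $\Psi$ be a smooth concave function of symmetric matrices with $\Lambda^{-1} I \leq D\Psi \leq \Lambda I$, and let $b$ be a smooth, compactly supported function on $[0,1] \times T(\partial \Omega)$. Suppose that $u \in C^\infty(\overline{\Omega})$, $t \in [0,1]$, and $c \in \mathbb{R}$ satisfy $\|u\|_{C^2} + |c| \leq \Lambda$ and
\[\Psi(D^2 u) = c \;\; \text{in $\Omega$}, \qquad \partial_\nu u = b(t,x,\nabla^T u) \;\; \text{on $\partial \Omega$}.\]
Then $\|u\|_{C^{2,\gamma}(\overline{\Omega})} \leq \Lambda'$, where $\gamma \in (0,1)$ and $\Lambda'$ depend only on $\Omega$, $\Psi$, $b$, and $\Lambda$.
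\end{theorem}

Adding a constant to $u$ does not affect $(\star)$. We say that a solution is normalized if $u(0) = c$.

\begin{proposition}
\label{holder}
Fix $\Omega$ and $h$, and let $\tilde{h} = \tilde{h}_t$ depend smoothly on $t \in [0,1]$, with $R$ independent of $t$. For some $\gamma \in (0,1)$, the normalized solutions of $(\star)$ are bounded in $C^{2,\gamma}(\overline{\Omega})$, uniformly in $t$.
\end{proposition}

\textbf{Proof.}
Since $0 < c < \frac{n\pi}{2}$ and $|\nabla u| \leq R$, we have $\|u\|_{C^2} \leq C$. The eigenvalues of $W$ lie in a fixed compact interval $J \subset (0,\infty)$. Take $\zeta \in C_c^\infty((0,\infty))$ with $0 \leq \zeta \leq 1$ and $\zeta = 1$ on $J$. Define $\psi: \mathbb{R} \to \mathbb{R}$ by $\psi'' = \zeta \arctan''$ and $\psi = \arctan$ on $J$. Then $\psi$ is concave, and $\psi'$ lies between two positive constants. So $\Psi(S) = \tr \psi(S)$ is concave and uniformly elliptic, and $\Psi(D^2 u) = c$.

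Let $U$ be the open subset of $[0,1] \times T(\partial \Omega)$ consisting of those $(t,x,p)$ for which the convex function $s \mapsto \tilde{h}_t(p+s\nu(x))$ takes a negative value. On $U$, this function has exactly one zero $b_0(t,x,p)$ with positive slope, and $b_0$ is smooth by the implicit function theorem. For $p = \nabla^T u(x)$, the number $s = \partial_\nu u(x)$ is a zero with slope $\chi/|\alpha| \geq 1/C$. The triples $(t,x,p)$ that admit a zero with slope at least $1/C$ form a compact subset of $U$. Multiply $b_0$ by a function in $C_c^\infty(U)$ that equals $1$ on this subset. The product $b$ satisfies $\partial_\nu u = b(t,x,\nabla^T u)$, and Theorem \ref{LT} applies. \qed

\section{The linearized problem}

Normalized solutions of $(\star)$ are zeros of the smooth map
\[u \mapsto \big( F(D^2 u) - u(0), \; \tilde{h}(\nabla u)|_{\partial \Omega} \big)\]
from $C^{2,1/2}(\overline{\Omega})$ to $C^{1/2}(\overline{\Omega}) \times C^{1,1/2}(\partial \Omega)$. Conversely, every zero with $D^2 u > 0$ is a normalized solution.

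\begin{proposition}
\label{linear}
At a solution of $(\star)$, the differential $w \mapsto (Lw - w(0), \partial_\beta w)$ of this map is an isomorphism.
\end{proposition}

\textbf{Proof.}
Since $\beta$ points outward, the operator $w \mapsto (Lw, \partial_\beta w + w)$ is an isomorphism between these spaces (\cite{GT}, Theorem 6.31). The differential is a compact perturbation of it, so we need only prove injectivity. Suppose that $Lw = w(0)$ and $\partial_\beta w = 0$. Changing the sign of $w$ if necessary, we have $Lw \geq 0$. By the strong maximum principle and Hopf's lemma, $w$ is constant. Then $w = w(0) = Lw = 0$. \qed

\section{Existence of a solution}

We keep $\Omega$ fixed and move the target. For $t \in [0,1]$, put
\[\tilde{h}_t = (1-t) \, h + t \, \tilde{h}, \qquad \tilde{\Omega}_t = \{\tilde{h}_t < 0\}.\]
Then $D^2 \tilde{h}_t \geq I$ and $\Omega \cap \tilde{\Omega} \subset \tilde{\Omega}_t \subset \Omega \cup \tilde{\Omega}$. So each $\tilde{\Omega}_t$ is uniformly convex, and Section 2 applies with the same $R$ for all $t$. Let $T$ be the set of $t \in [0,1]$ for which $(\star)$ is solvable with $\tilde{h}_t$ in place of $\tilde{h}$.

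The function $u = \frac{1}{2} |x|^2$ shows that $0 \in T$. The set $T$ is open in $[0,1]$ by Proposition \ref{linear} and the implicit function theorem, since $D^2 u > 0$ is an open condition. Now suppose that $t_j \in T$ and $t_j \to t$. By Proposition \ref{holder}, a subsequence of the normalized solutions converges in $C^2(\overline{\Omega})$ to a function $u \in C^{2,\gamma}(\overline{\Omega})$. The equation and the boundary condition pass to the limit, and $D^2 u > 0$ by Corollary \ref{lower}. Thus $t \in T$, and $T$ is closed.

Consequently $1 \in T$. If $u$ is the corresponding solution, then $f = \nabla u$ has all the properties stated in Theorem \ref{main}, by Lemmas \ref{basic} and \ref{interior}. \qed

\appendix

\section{Uniformly convex defining functions}

We recall why functions as in (\ref{defining}) exist. Assume that $0 \in \Omega$, and let $\rho(x) = \inf \{s>0: x \in s\Omega\}$. The function $q = \rho^2$ is homogeneous of degree $2$, of class $C^{1,1}$, and smooth away from $0$. Since $\Omega$ is uniformly convex, $D^2 \rho$ is nonnegative and its kernel is the radial direction, in which $\rho$ has positive derivative. Hence
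\[D^2 q = 2\rho \, D^2 \rho + 2 \, \nabla \rho \otimes \nabla \rho \geq 2\theta \, I\]
away from $0$, for some $\theta>0$. The mollifications $q_\varepsilon$ satisfy $D^2 q_\varepsilon \geq 2\theta \, I$ everywhere. Take $\zeta \in C_c^\infty(\Omega)$ with $0 \leq \zeta \leq 1$ and $\zeta = 1$ near $0$, and set
\[h = \theta^{-1} \big( \zeta \, q_\varepsilon + (1-\zeta) \, q - 1 \big).\]
As $\varepsilon \to 0$, we have $q_\varepsilon \to q$ uniformly on the support of $\zeta$, and in $C^2$ on the support of $\nabla \zeta$. For small $\varepsilon$, it follows that $\{h<0\} = \Omega$ and $D^2 h \geq I$.

\begin{thebibliography}{99}

\bibitem{ADN}
S.~Agmon, A.~Douglis, and L.~Nirenberg, \textit{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I,} Comm. Pure Appl. Math. 12, 623--727 (1959)

\bibitem{Brendle}
S.~Brendle, \textit{On the Lagrangian minimal surface equation and related problems,} arXiv:1108.0148

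\bibitem{BW}
S.~Brendle and M.~Warren, \textit{A boundary value problem for minimal Lagrangian graphs,} J. Differential Geom. 84, 267--287 (2010)

\bibitem{Caffarelli}
L.~Caffarelli, \textit{Boundary regularity of maps with convex potentials II,} Ann. of Math. 144, 453--496 (1996)

\bibitem{Delanoe}
P.~Delano\"e, \textit{Classical solvability in dimension two of the second boundary-value problem associated with the Monge-Amp\`ere operator,} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8, 443--457 (1991)

\bibitem{Edelen}
N.~Edelen, \textit{Convexity estimates for mean curvature flow with free boundary,} Adv. Math. 294, 1--36 (2016)

\bibitem{GT}
D.~Gilbarg and N.~Trudinger, \textit{Elliptic partial differential equations of second order,} second edition, Springer-Verlag, 1983

\bibitem{HL}
R.~Harvey and H.B.~Lawson, \textit{Calibrated geometries,} Acta Math. 148, 47--157 (1982)

\bibitem{HirschLi}
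S.~Hirsch and M.~Li, \textit{Contracting convex surfaces by mean curvature flow with free boundary on convex barriers,} arXiv:2001.01111

\bibitem{Huang}
R.~Huang, \textit{On the second boundary value problem for Lagrangian mean curvature flow,} arXiv:1409.5584

\bibitem{HY}
R.~Huang and Y.~Ye, \textit{On the second boundary value problem for a class of fully nonlinear flows I,} arXiv:1604.02628

\bibitem{LT}
G.~Lieberman and N.~Trudinger, \textit{Nonlinear oblique boundary value problems for nonlinear elliptic equations,} Trans. Amer. Math. Soc. 295, 509--546 (1986)

\bibitem{LTU}
P.-L.~Lions, N.~Trudinger, and J.~Urbas, \textit{The Neumann problem for equations of Monge-Amp\`ere type,} Comm. Pure Appl. Math. 39, 539--563 (1986)

\bibitem{Urbas1}
J.~Urbas, \textit{On the second boundary value problem for equations of Monge-Amp\`ere type,} J. Reine Angew. Math. 487, 115--124 (1997)

\bibitem{Urbas2}
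J.~Urbas, \textit{The second boundary value problem for a class of Hessian equations,} Comm. Partial Differential Equations 26, 859--882 (2001)

\bibitem{WHB}
C.~Wang, R.~Huang, and J.~Bao, \textit{On the second boundary value problem for Lagrangian mean curvature equation,} arXiv:1808.01139

\end{thebibliography}

\end{document}
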